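# A short proof of the asymptotics of Monge–Ampère volumes of direct images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finski computed the leading term of Demailly's Monge–Ampère volume for direct images of high powers of a positive line bundle. We prove his theorem in full generality from Hörmander's $L^2$ estimate, the sub-mean value inequality and the leading term of Riemann–Roch. The proof uses no Toeplitz calculus, no Szegő limit theorem and no Bergman kernel expansion.

## 1. The theorem

Let $p:Y\to B$ be a holomorphic submersion of compact complex manifolds, with $\dim B=m$ and fibres $X_b$ of dimension $n$. Let $L$ be a Hermitian holomorphic line bundle on $Y$ with $\omega=\frac{\sqrt{-1}}{2\pi}R^L>0$. Let $G$ be a Hermitian holomorphic vector bundle of rank $r$ on $Y$, and let $\nu$ be a smooth relative volume form.

For large $k$, the direct image $E_k=p_*(L^k\otimes G)$ is a vector bundle with fibres $E_{k,b}=H^0(X_b,L^k\otimes G)$. We denote its rank by $N_k$ and give it the metric
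$$\langle s,t\rangle=\int_{X_b}(s,t)\,\nu ,$$
which we take to be linear in $s$.

In local coordinates $z$ on $B$, write $\partial_i=\partial/\partial z_i$ and $\partial_{\bar j}=\partial/\partial\bar z_j$. Let $R_{i\bar j}=R^{E_k}(\partial_i,\partial_{\bar j})$ be the components of the Chern curvature. Put
$$\operatorname{MA}(E_k)=\Big[\det\big(R_{i\bar j}/2\pi\big)_{i,j}\Big]^{1/N_k}dV,\qquad dV=m!\prod_{j=1}^m\sqrt{-1}\,dz_j\wedge d\bar z_j .$$
The determinant is that of a Hermitian block matrix acting on $E_k^{\oplus m}$. The transpose of this matrix is the operator $(\Theta^{E_k})^T/2\pi$ on $TB\otimes E_k^*$ used in [D2, F]. Hence Demailly's Monge–Ampère volume is
$$\operatorname{MAVol}(E_k)=\int_B\operatorname{MA}(E_k).$$
Positivity of the block matrix is dual Nakano positivity. The Nakano versions of these notions use $(R_{j\bar i})_{i,j}$ instead.

Let $\omega_H$ be the restriction of $\omega$ to the horizontal spaces, that is, to the $\omega$-orthogonal complements of the tangent spaces of the fibres. Let $\mu$ be the probability measure $\omega^n/\int_{X_b}\omega^n$ on $X_b$. For a volume form $\nu_B$ on $B$, set
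$$\Omega=\exp\Big(\int_{X_b}\log\frac{\omega_H^m}{p^*\nu_B}\,d\mu\Big)\,\nu_B .$$
This volume form does not depend on $\nu_B$, because $\mu$ has mass one.

**Theorem.** *For large $k$, the bundle $E_k$ is Nakano and dual Nakano positive, and*
$$\operatorname{MA}(E_k)=k^m\big(1+O(k^{-1/2})\big)\,\Omega$$
*uniformly on $B$. In particular,*
$$\operatorname{MAVol}(E_k)\sim k^m\int_B\exp\left(\frac{\int_{X_b}\log(\omega_H^m/p^*\nu_B)\,\omega^n}{\int_{X_b}c_1(L)^n}\right)\nu_B. \tag{1}$$
*The same holds for the Nakano version of the volume.*

### Previous work

Formula (1) is the main theorem of Finski [F, Theorem 1.1]. His proof, the only one I know of, combines three results:

1. the theorem of Ma and Zhang [MZ] that $R^{E_k}/k$ is a Toeplitz operator, proved with superconnections and family Bergman kernels;
2. the product theorem for Toeplitz operators of Bordemann, Meinrenken and Schlichenmaier [BMS], which he uses with an approximate Cholesky factorization to reduce the block determinant to a scalar one;
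3. the Szegő limit theorem of Boutet de Monvel and Guillemin [BG], which he reproves from the off-diagonal Bergman kernel expansion.

Parts of this have more elementary treatments. Berman [Bm] gave an elementary proof of the third result. For $G=K_{Y/B}$ with the canonical $L^2$ metric, the leading term in the first result can be read off from Berndtsson's exact curvature formula [B2, Theorem 1.2]; see also [WZ]. Curvature formulas with a vector bundle twist are in [LY].

### What is new

The contribution of this note is the proof. It compares the curvature directly with *pointwise multiplication* by the matrix $H$ of $\omega_H$, through a single estimate (Lemma 1). Each eigenvector of the curvature is then an approximate eigenvector of $H$, and hence of $\log H$. Summing over an eigenbasis computes the determinant.

The product theorem, the Cholesky factorization and the Szegő theorem thus drop out. Lemma 1 replaces the Ma–Zhang theorem, and it needs only crude bounds on the lower-order curvature terms, for any $G$ and $\nu$. None of the results listed above is assumed.

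Two ideas are borrowed. The use of normal sections and Hörmander's estimate in Lemma 1 follows Berndtsson [B1, §2], with horizontal lifts as in [B2, S]. Lemma 2 is a known weak form of the Bergman density asymptotics, and its proof follows Berman [Bm, §2].

## 2. Two standard estimates

Cover $B$ by finitely many coordinate charts, each relatively compact in a larger chart, and work in one of them, $U$. Throughout, $k$ is large. Constants $C$ are independent of $k$, of $b\in U$ and of the sections involved.

Write $F=L^k\otimes G$. Its Chern connection $\nabla$ has curvature $R^F=kR^L+R^G$. Norms $\|\cdot\|$ are $L^2$ norms on $X_b$, the operator $\bar\partial$ acts along $X_b$, and $P$ is the orthogonal projection onto $E_{k,b}$. Since $\nu$ and $\omega^n$ are uniformly comparable on the fibres, we may use either one to prove the next two estimates. Both estimates are trivial if $n=0$.

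**The gradient bound.** For $s\in E_{k,b}$ and a fixed smooth vertical complex vector field $Z$,
$$\|\nabla_Zs\|\le C\sqrt k\,\|s\|. \tag{2}$$
Indeed, in a unitary frame $(e_a)$ of $T^{1,0}X_b$ we have
$$\sum_a(\partial\bar\partial|s|^2)(e_a,\bar e_a)=\sum_a|\nabla_{e_a}s|^2-\sum_a\big(R^F(e_a,\bar e_a)s,s\big).$$
By Stokes' theorem the left side integrates to zero against $\omega^n$. Since $|R^F|\le Ck$ and $\bar\partial s=0$, this gives (2).

**Hörmander's estimate.** For every smooth section $u$ of $F$ on $X_b$,
$$\|u-Pu\|\le Ck^{-1/2}\|\bar\partial u\|. \tag{3}$$
The textbook statement [D1, Ch. VIII, §§4–6] is the following. Let $(X,\omega)$ be compact Kähler, and suppose that $\sqrt{-1}R^{F\otimes K_X^{-1}}\ge\kappa\,\omega\otimes\mathrm{Id}$ in the sense of Nakano, with $\kappa>0$. Then every $\bar\partial$-closed $F$-valued $(0,1)$-form $g$ equals $\bar\partial v$ for some $v$ with $\int|v|^2\omega^n\le\kappa^{-1}\int|g|^2\omega^n$.

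In our case this curvature is $2\pi k\,\omega\otimes\mathrm{Id}+O(1)$, so we may take $\kappa=k$ on every fibre. For $g=\bar\partial u$, the section $u-v$ is holomorphic. Hence $\|u-Pu\|\le\|v\|$, which gives (3).

## 3. The curvature is almost a multiplication operator

Let $V_i$ be the horizontal lift of $\partial_i$. It is a $(1,0)$ vector field, and $R^L(V_i,\bar W)=0$ for every vertical $(1,0)$ field $W$. Put
$$H_{i\bar j}=\tfrac1{2\pi}R^L(V_i,\bar V_j).$$
Then $H=(H_{i\bar j})$ is a positive definite Hermitian matrix function on $p^{-1}(U)$, and $\omega_H^m=\det H\cdot p^*dV$.

**Lemma 1.** *For all $s\in E_{k,b}$,*
$$\Big\|\tfrac1{2\pi k}R_{i\bar j}s-H_{i\bar j}s\Big\|\le Ck^{-1/2}\|s\|.$$

*Proof.* Let $a_i$ be the divergence of $V_i$ with respect to the volume form $\nu\wedge p^*dV$. It does not depend on $k$. Differentiation under the integral sign reads
$$\partial_i\int_{X_z}f\,\nu=\int_{X_z}(V_if+a_if)\,\nu .$$
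Put $D_i=\nabla_{V_i}+a_i$. For smooth sections $u,v$ of $F$ near $X_b$, this formula and its conjugate give
$$\partial_i\langle u,v\rangle=\langle D_iu,v\rangle+\langle u,\nabla_{\bar V_i}v\rangle,\qquad 
\partial_{\bar j}\langle u,v\rangle=\langle\nabla_{\bar V_j}u,v\rangle+\langle u,D_jv\rangle .$$

Extend $s,t\in E_{k,b}$ to local holomorphic sections of $E_k$ whose Chern covariant derivatives vanish at $b$. The extensions are holomorphic sections of $F$ on a neighbourhood of $X_b$ in $Y$, so $\partial_i\langle s,t\rangle=\langle D_is,t\rangle$ near $b$. At $b$ the left side vanishes for every $t$. Hence $PD_is=0$ on $X_b$. Differentiating once more, we get at $b$
$$\langle R_{i\bar j}s,t\rangle=-\partial_{\bar j}\partial_i\langle s,t\rangle=-\langle\nabla_{\bar V_j}D_is,t\rangle-\langle D_is,D_jt\rangle. \tag{4}$$

One computation controls both terms. Let $W$ be either $V_j$ or a fixed vertical $(1,0)$ field. Since $\nabla_{\bar W}s=0$, the definition of curvature gives
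$$-\nabla_{\bar W}D_is=kR^L(V_i,\bar W)s+R^G(V_i,\bar W)s+\nabla_{[V_i,\bar W]}s-(\bar Wa_i)s .$$
The field $[V_i,\bar W]$ is vertical, because it projects to $[\partial_i,\partial_{\bar j}]=0$ or to $[\partial_i,0]=0$. So (2) yields
$$\big\|\nabla_{\bar W}D_is+kR^L(V_i,\bar W)s\big\|\le C\sqrt k\,\|s\|. \tag{5}$$

For vertical $W$, the term $R^L(V_i,\bar W)$ vanishes. Finitely many such fields span the vertical tangent bundle, so $\|\bar\partial D_is\|\le C\sqrt k\|s\|$. As $PD_is=0$, estimate (3) gives $\|D_is\|\le C\|s\|$. Likewise $\|D_jt\|\le C\|t\|$. Inserting these bounds into (4), and using (5) with $W=V_j$, we obtain
$$\big|\langle R_{i\bar j}s-2\pi kH_{i\bar j}s,\,t\rangle\big|\le C\sqrt k\,\|s\|\,\|t\| .$$

Thus $u=\frac1{2\pi k}R_{i\bar j}s-H_{i\bar j}s$ satisfies $\|Pu\|\le Ck^{-1/2}\|s\|$. Both $s$ and $R_{i\bar j}s$ are holomorphic on $X_b$, so $\bar\partial u=-(\bar\partial H_{i\bar j})s$. By (3), we also have $\|u-Pu\|\le Ck^{-1/2}\|s\|$. ∎

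## 4. The density of holomorphic sections

Let $(s_\alpha)$ be an orthonormal basis of $E_{k,b}$. Define a probability measure on $X_b$ by
$$\mu_k=\frac1{N_k}\sum_\alpha|s_\alpha|^2\,\nu .$$

**Lemma 2.** *For every continuous function $\varphi$ on $X_b$,*
$$\Big|\int\varphi\,d\mu_k-\int\varphi\,d\mu\Big|\le Ck^{-1/2}\sup|\varphi| .$$

*Proof.* Write $\nu=\rho\,\omega^n/n!$ on the fibres, and fix $x\in X_b$. On $X_b$, choose:

- holomorphic coordinates $w$ centred at $x$, with $\omega|_{X_b}=\frac{\sqrt{-1}}2\sum dw_a\wedge d\bar w_a$ at $x$;
- a holomorphic frame of $G$ that is orthonormal at $x$;
- a holomorphic frame $e$ of $L$ with $-\log|e|^2=\pi|w|^2+O(|w|^3)$.

These are obtained from a fixed finite system of fibred charts and frames on $Y$. One makes an affine change of coordinates and a constant change of frame, and multiplies $e$ by the exponential of a quadratic polynomial. By compactness, they are therefore defined on a ball $|w|<\delta$, with $\delta$ and all error constants independent of $x$ and $b$.

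Let the holomorphic $\mathbb C^r$-valued function $f$ represent $s\in E_{k,b}$ in these frames, and let $d\ell$ be Lebesgue measure. Then
$$\begin{aligned}\|s\|^2&\ge\rho(x)\int_{|w|<\delta}|f|^2\,e^{-\pi k|w|^2-Ck|w|^3-C|w|}\,d\ell\\
&\ge\rho(x)\,|f(0)|^2\int_{|w|<\delta}e^{-\pi k|w|^2-Ck|w|^3-C|w|}\,d\ell\\
&\ge\rho(x)\,|s(x)|^2\,k^{-n}\big(1-Ck^{-1/2}\big).\end{aligned}$$
The second inequality holds because $|f|^2$ is subharmonic and the weight is radial. For the third, replace $w$ by $w/\sqrt k$, apply $e^{-\tau}\ge1-\tau$ to the two error terms, and use $\int_{\mathbb C^n}e^{-\pi|w|^2}d\ell=1$.

For a unit vector $\xi\in F_x$, the sum $\sum_\alpha|(s_\alpha(x),\xi)|^2$ is the squared norm of the functional $s\mapsto(s(x),\xi)$, which we have just bounded. Summing over an orthonormal basis of $F_x$ gives
$$\rho(x)\sum_\alpha|s_\alpha(x)|^2\le rk^n\big(1+Ck^{-1/2}\big).$$
By Riemann–Roch and Kodaira–Serre vanishing, $N_k=rk^n\int_{X_b}\omega^n/n!+O(k^{n-1})$. Therefore $\mu_k\le(1+\varepsilon)\mu$ with $\varepsilon=Ck^{-1/2}$. The measure $(1+\varepsilon)\mu-\mu_k$ is then nonnegative with mass $\varepsilon$, so $\mu-\mu_k$ has total variation at most $2\varepsilon$. ∎

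## 5. Proof of the theorem

Let $A$ be the Hermitian operator $(R_{i\bar j}/2\pi k)_{i,j}$ on $E_{k,b}^{\oplus m}$. The matrix function $H$ acts pointwise on $m$-tuples of sections. Choose $c>0$ with $H\ge2c$ on $p^{-1}(U)$.

Let $\sigma$ be a unit eigenvector of $A$ with eigenvalue $\lambda$. By Lemma 1,
$$\|(H-\lambda)\sigma\|\le Ck^{-1/2}. \tag{6}$$
In particular, $\lambda\ge\langle H\sigma,\sigma\rangle-Ck^{-1/2}\ge c$ for large $k$. This proves dual Nakano positivity.

The logarithm is $c^{-1}$-Lipschitz on $[c,\infty)$. Diagonalizing the $m\times m$ matrix $H$ at each point of $X_b$, we get the pointwise inequality
$$|(\log H-\log\lambda)\sigma|\le c^{-1}|(H-\lambda)\sigma| .$$
Together with (6), this gives
$$\log\lambda=\langle(\log H)\sigma,\sigma\rangle+O(k^{-1/2}). \tag{7}$$

Sum (7) over an orthonormal eigenbasis of $A$, which has $mN_k$ elements. The left sides add up to $\log\det A$. The sum of the terms $\langle(\log H)\sigma,\sigma\rangle$ is the trace of a Hermitian form on $E_{k,b}^{\oplus m}$, so it can be computed in any orthonormal basis. In the basis of tuples with one entry $s_\alpha$ and all other entries zero, it equals
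$$\sum_{\alpha,i}\int_{X_b}(\log H)_{i\bar i}\,|s_\alpha|^2\,\nu=N_k\int_{X_b}\log\det H\,d\mu_k .$$
Dividing by $N_k$ and applying Lemma 2, we find
$$\frac1{N_k}\log\det A=\int_{X_b}\log\det H\,d\mu+O(k^{-1/2}).$$

Now $\operatorname{MA}(E_k)=k^m(\det A)^{1/N_k}dV$ and $\Omega=\exp\big(\int_{X_b}\log\det H\,d\mu\big)\,dV$. Exponentiating gives
$$\operatorname{MA}(E_k)=k^m\big(1+O(k^{-1/2})\big)\,\Omega$$
uniformly on each of the finitely many charts. Integration over $B$ gives (1).

Lemma 1 holds entry by entry, so the same argument applies to $(R_{j\bar i})_{i,j}$ with $H^T$ in place of $H$. Since $\det H^T=\det H$, this proves the Nakano statements. ∎
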